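\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,url}
\renewcommand*{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Quartic torsion of rational elliptic curves]{Quartic torsion of rational elliptic curves:\\ a proof by ramification}
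\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez--Jim\'enez and Lozano-Robledo determined the pairs $G=E(\Q)_{\tors}$, $H=E(K)_{\tors}$, where $E/\Q$ is an elliptic curve, $K$ is a quartic field, and $H$ is a group that occurs infinitely often over quartic fields. We give a short proof that can be checked by hand. One inertia group in the $3$-division field replaces the computations of rational points on curves of genus $1$ and $2$.
\end{abstract}

\maketitle

By the Mordell--Weil theorem, an elliptic curve $E$ over a number field $K$ has a finite torsion subgroup $E(K)_{\tors}$. It has the form $\cC_m\times\cC_n$ with $m\mid n$, where $\cC_n$ is a cyclic group of order $n$. Our subject is the growth of this group when $E$ is defined over $\Q$ and $K$ has degree $4$. We use the notation of \cite{GL}, and \emph{infinitely often} means for infinitely many $j$-invariants.
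\begin{itemize}
\item $\Phi(d)$ consists of the groups $E(K)_{\tors}$, up to isomorphism, with $[K:\Q]=d$ and $E$ defined over $K$. Those that occur infinitely often form $\Phi^\infty(d)$.
\item $\Phi_\Q(d)$ and $\Phi_\Q^\infty(d)$ are defined in the same way using only curves over $\Q$, and $\Phi^\star_\Q(d)=\Phi_\Q(d)\cap\Phi^\infty(d)$.
\item $\Phi^\star_\Q(d,G)$ is the part of $\Phi^\star_\Q(d)$ obtained from curves with $E(\Q)_{\tors}\simeq G$.
\item $J_\Q(d)$ is the set of $j$-invariants of the curves $E/\Q$ with $E(K)_{\tors}\notin\Phi^\infty(d)$ for some $K$ of degree $d$. Requiring $E(\Q)_{\tors}\simeq G$ gives the subset $J_\Q(d,G)$.
\end{itemize}
Merel \cite{Merel} proved that $\Phi(d)$ is finite, and therefore so is $J_\Q(d)$. The following three lists are due, respectively, to Mazur \cite{Mazur77}, to Kamienny, Kenku and Momose \cite{Kamienny,KM}, and to Jeon, Kim and Park \cite{JKP}:
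\begin{align*}
\Phi(1)={}&\{\cC_n : n\le 10,\ n=12\}\cup\{\cC_2\times\cC_{2n} : n\le4\},\\
\Phi(2)={}&\{\cC_n : n\le 16,\ n=18\}\cup\{\cC_2\times\cC_{2n} : n\le6\}\\
&\cup\{\cC_3\times\cC_3,\ \cC_3\times\cC_6,\ \cC_4\times\cC_4\},\\
\Phi^\infty(4)={}&\{\cC_n : n\le 18,\ n=20,21,22,24\}\cup\{\cC_2\times\cC_{2n} : n\le9\}\\
&\cup\{\cC_3\times\cC_{3n} : n\le 3\}\cup\{\cC_4\times\cC_4,\ \cC_4\times\cC_8,\ \cC_5\times\cC_5,\ \cC_6\times\cC_6\}.
\end{align*}

For curves over $\Q$, Najman \cite{Najman} treated quadratic and cubic fields, and Chou \cite{Chou} treated Galois quartic fields. Gonz\'alez--Jim\'enez and Lozano-Robledo \cite{GL} then obtained the two theorems that we prove again here.

\begin{theorem}\label{main1}
We have
\begin{align*}
\Phi^\star_\Q(4)={}&\{\cC_n : n\le 10,\ n=12,13,15,16,20,24\}\cup\{\cC_2\times\cC_{2n} : n\le6,\ n=8\}\\
&\cup\{\cC_3\times\cC_3,\ \cC_3\times\cC_6,\ \cC_4\times\cC_4,\ \cC_4\times\cC_8,\ \cC_5\times\cC_5,\ \cC_6\times\cC_6\}
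\end{align*}
and $\Phi^\infty_\Q(4)=\Phi^\star_\Q(4)\setminus\{\cC_{15}\}$. Let $E/\Q$ be an elliptic curve and $K$ a quartic field. Then $E(K)_{\tors}\in\Phi^\star_\Q(4)$ unless $j(E)$ lies in the finite set $J_\Q(4)$. If $E(K)_{\tors}\simeq\cC_{15}$, then
\begin{equation}\label{j15}
j(E)\in\{-5^2/2,\ -5^2\cdot241^3/2^3,\ -5\cdot29^3/2^5,\ 5\cdot211^3/2^{15}\}.\tag{$*$}
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
For $G\in\Phi(1)$, the set $\Phi^\star_\Q(4,G)$ consists of the groups $H\in\Phi^\star_\Q(4)$ such that $G$ embeds in $H$, $|G|\equiv|H|\pmod 2$, and $(G,H)$ is none of
\begin{gather*}
(\cC_3,\cC_9),\quad(\cC_4,\cC_{20}),\quad(\cC_8,\cC_{24}),\quad(\cC_2\times\cC_2,\ \cC_2\times\cC_{10}),\\
(\cC_2\times\cC_4,\ \cC_2\times\cC_{12}),\quad(\cC_2\times\cC_2,\ \cC_6\times\cC_6),\quad(\cC_2\times\cC_6,\ \cC_6\times\cC_6).
\end{gather*}
If $E(\Q)_{\tors}\simeq G$ and $j(E)$ is outside the finite set $J_\Q(4,G)$, then $E(K)_{\tors}\in\Phi^\star_\Q(4,G)$ for every quartic field $K$.
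\end{theorem}

Written out for the fifteen groups $G$, this is the table in \cite[Theorem 2]{GL}. Our proof also shows that each permitted pair with $H\ne\cC_{15}$ occurs infinitely often. Using \cite{GL}, Gonz\'alez--Jim\'enez and Najman \cite{GN} later showed that $J_\Q(4)$ is empty. Derickx and Najman \cite{DN} have since proved that $\Phi(4)=\Phi^\infty(4)$. We use neither result.

The proof in \cite{GL} draws on the classification of Galois images modulo $3$ and $5$, on work of Elkies modulo $9$, on the torsion of CM curves, and on the classifications of Najman and Chou. It determines the rational points of two curves of genus $2$ and three of genus $1$, and it ends with examples found by computer. We need none of this. Besides standard facts on elliptic and modular curves, our inputs are the three lists above, Merel's theorem and the classification of rational isogenies, all of which also underlie \cite{GL}.

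The main step is Proposition \ref{key}. If $E$ has a quartic point of order $3$ but no $3$-isogeny, then $\Q(E[3])$ is dihedral and has a cyclic inertia group of order $4$. No quadratic twist of $E$ is semistable at that prime, and this settles the difficult cases $\cC_{15}$, $\cC_{21}$, $\cC_{24}$ and $\cC_2\times\cC_{12}$ together. The existence statements follow from Hilbert's irreducibility theorem and one explicit curve.

\begin{remark}
Several ideas are borrowed. Lemma \ref{orbit} extends Chou's use of the Weil pairing in a normal closure \cite[Proposition 3.8]{Chou}; see also \cite[\S4]{GN} and, for order $9$, \cite[Proposition 4.1]{Hamada}. The study of the primes that ramify in the quadratic field of a Cartan normalizer comes from Serre's work on semistable curves \cite{Serre}. The trace congruence for $17$ is Mazur's method \cite{Mazur78}. The parity argument and the use of $20$- and $24$-isogenies appear in \cite{GL}, as does the construction of $\cC_{20}$ and $\cC_{24}$ by halving a point. Prescribing Galois images by specialization and twisting is standard; see \cite{SZ}.
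\end{remark}

\section{Auxiliary results}

In this section $E/\Q$ is an elliptic curve, $K$ is a quartic field, $G=E(\Q)_{\tors}$ and $H=E(K)_{\tors}$. \emph{Stable} means stable under $\Gal_\Q=\Gal(\overline\Q/\Q)$, and $E$ has an \emph{$n$-isogeny} if it has a stable cyclic subgroup of order $n$. A \emph{twist} is a quadratic twist $E^\chi$ by a character $\chi\colon\Gal_\Q\to\{\pm1\}$, possibly trivial. Twisting multiplies the Galois action on torsion points by $\chi$.

\begin{theorem}[Mazur \cite{Mazur78}, Kenku \cite{Kenku} and others]\label{isog}
If $E$ has an $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. If $n=15$, then \eqref{j15} holds. If $n=17$, then $j(E)=-17^2\cdot101^3/2$ or $-17\cdot373^3/2^{17}$.
\end{theorem}

These $j$-invariants are collected in \cite[Table 4]{Lozano}. We also use three standard facts; see \cite[Chapter VII]{Silverman} and \cite[\S5]{Serre}.
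\begin{itemize}
\item If $E$ is semistable at $\ell\ne3$, then inertia at $\ell$ acts unipotently on $E[3]$.
\item If $E$ has additive reduction at $\ell$, then the prime-to-$\ell$ part of $G$ has order at most $4$.
\item The field $\Q(E[3])$ contains a cube root of the discriminant $\Delta$ of $E$.
\end{itemize}
The next two lemmas are also well known.

\begin{lemma}\label{sum}
If $A,A'$ are stable finite cyclic subgroups of $E$ with $A\cap A'=0$, then $E/A$ has an $|A||A'|$-isogeny.
\end{lemma}

\begin{proof}
Put $k=|A|$. The group $[k]^{-1}A'/A$ is stable of order $k|A'|$. If it contained $(E/A)[p]$ for a prime $p$, then $A'$ would contain $k([p]^{-1}A)$. The latter contains $(k/p)A\neq0$ if $p\mid k$, and $E[p]$ if $p\nmid k$. Both are impossible, so the group is cyclic.
\end{proof}

\begin{lemma}\label{model}
Let $\ell\in\{2,3\}$ and $j=j(E)$. If $v_\ell(j)\le0$, then a twist of $E$ is semistable at $\ell$. It has good reduction if $v_\ell(j)=0$.
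\end{lemma}

\begin{proof}
Put $k=j-1728$, so that $v_\ell(k)=v_\ell(j)$. The equation $y^2+xy=x^3-36x/k-1/k$ is $\ell$-integral, with $c_4=j/k$ an $\ell$-adic unit and $\Delta=j^2/k^3$. Its invariant is $j\ne0,1728$, so it defines a twist of $E$.
\end{proof}

A point of $E(K)$ has at most four conjugates. This gives all the information on Galois images that we need.

\begin{lemma}\label{orbit}
Let $P\in E(K)$ have order $n$.
\begin{enumerate}
\item[(a)] If $n\ge5$ is prime, then $E$ has an $n$-isogeny, and $\Gal_\Q$ acts on its kernel by a character of order dividing $4$.
\item[(b)] Suppose that $n\in\{7,9,11\}$, or that $n=5$ and $K/\Q$ is not Galois. Then $\Gal_\Q$ acts on some point of order $n$ in $E(K)$ by a character $\chi$ with $\chi^2=1$. Thus $E^\chi$ has a rational point of order $n$ and is isomorphic to $E$ over $K$.
\item[(c)] If $n=3$ and $E$ has no $3$-isogeny, then $K/\Q$ is not Galois and $\Gal(\Q(E[3])/\Q)$ is the dihedral group $D_4$ of order $8$.
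\item[(d)] If $E[3]\subseteq E(K)$, then $E[3]$ is the sum of two stable lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the group generated by the conjugates of $P$, and let $\Gamma$ be the image of $\Gal_\Q$ in $\Aut(M)$. It permutes the $1$, $2$ or $4$ conjugates faithfully and transitively, so it is one of
\[
\cC_1,\quad\cC_2,\quad\cC_4,\quad\cC_2\times\cC_2,\quad D_4,\quad A_4,\quad S_4.
\]
Only $\cC_4$ has a cyclic quotient of order greater than $3$. If $M=E[n]$, then $\det\colon\Gamma\to(\Z/n\Z)^\times$ is onto, by the Weil pairing. Hence, for $n\geq 5$ prime or $n=9$, we have $M\ne E[n]$ unless $n=5$ and $\Gamma\simeq\cC_4$. In that exceptional case $K/\Q$ is cyclic, so (b) does not apply, and $\Gamma$ is diagonalizable over $\F_5$, so (a) holds.

In all other cases with $n\ge5$ prime, $M=\langle P\rangle$. Then $\Q(P)/\Q$ is cyclic, cut out by a character of order dividing $\gcd(4,n-1)$. This order is at most $2$ if $n=7$ or $11$, or if $K/\Q$ is not Galois. This proves (a), and (b) for prime $n$.

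If $n=9$, then $M\neq E[9]$ shows that $3M$ is a stable line in $E[3]$. So the Galois image modulo $9$ has a normal $3$-subgroup with quotient of exponent at most $2$, and so does $\Gamma$. No group in our list has a nontrivial normal $3$-subgroup, so $\Gamma$ has exponent at most $2$. Then $\Q(P)/\Q$ is Galois, $M\subseteq E(K)$, and $M$ is the direct sum of its eigenspaces for the characters $\Gamma\to\{\pm1\}$. One of them contains a point of order $9$.

If the Galois image modulo $3$ is abelian, it preserves the two eigenlines of complex conjugation. This proves (d). In (c) we have $M=E[3]$, and the same remark shows that $\Gamma$ is not abelian. A subgroup $A_4$ of $\GL_2(\F_3)$ would lie in $\SL_2(\F_3)$, which is impossible because $-1$ is the only involution there. Therefore $\Gamma\simeq D_4$, and $K=\Q(P)$ is not Galois.
\end{proof}

\begin{proposition}\label{key}
Suppose that $3$ divides $|H|$ and $E$ has no $3$-isogeny. Then there is a prime $\ell$, with $\ell=2$ or $\ell\equiv\pm1\pmod{12}$, at which every twist of $E$ has additive reduction. Moreover $5\nmid|H|$, $7\nmid|H|$ and $8\nmid|G|$.
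\end{proposition}

\begin{proof}
By Lemma \ref{orbit}(c), $L=\Q(E[3])$ has Galois group $\Gamma\simeq D_4$. The subgroup $\Gamma\cap\SL_2(\F_3)$ has order $4$ and only one involution, so it is cyclic. Let $\tau$ be a generator. Reading determinants as $\pm1$, we have
\[
g\tau g^{-1}=\tau^{\det g}\qquad(g\in\Gamma).
\]
The field $L$ has three quadratic subfields, while $\Q(\sqrt{-3})$ is the only quadratic field unramified at all primes other than $3$. So some prime $\ell\ne3$ ramifies in one of the three. An inertia group $I\subseteq\Gamma$ at $\ell$ has trivial determinant, so it lies in $\langle\tau\rangle$. It does not lie in $\langle\tau^2\rangle$, which fixes every quadratic subfield. Hence $I=\langle\tau\rangle$. On the $3$-torsion of any twist, some inertia element acts as $\pm\tau$. This matrix has order $4$ and is not unipotent, so the twist has additive reduction at $\ell$.

If $\ell$ is odd, then $I$ is tame, and a Frobenius element $\phi$ satisfies $\phi\tau\phi^{-1}=\tau^\ell$. Thus $\ell\equiv\det\phi\pmod4$. The same congruence holds modulo $3$ by the Weil pairing, so $\ell\equiv\pm1\pmod{12}$.

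In particular $\ell\ne5,7$, so no twist has a rational point of order $5$ or $7$. Since $K/\Q$ is not Galois, Lemma \ref{orbit}(b) gives $5\nmid|H|$ and $7\nmid|H|$.

Finally, suppose that $8$ divides $|G|$. If $R\in G$ has order $8$, replace $E$ by $E/\langle4R\rangle$. This does not change the Galois module $E[3]$, and the images of $R$ and $E[2]$ generate a rational subgroup $\cC_2\times\cC_4$. So we may assume that $\cC_2\times\cC_4\subseteq G$. By the criterion for halving a point \cite[Theorem 4.2]{Knapp}, $E$ has an equation
\[
y^2=x(x+\alpha^2)(x+\beta^2)
\]
with $\alpha,\beta$ coprime integers. The cubic has no triple root modulo any prime, so $E$ is semistable at all odd primes, and $\ell=2$. Now
\[
j(E)=2^8(\alpha^4-\alpha^2\beta^2+\beta^4)^3/w^2,\qquad w=\alpha^2\beta^2(\alpha^2-\beta^2).
\]
The integer $\alpha^4-\alpha^2\beta^2+\beta^4$ is odd and $4\mid w$, so $v_2(j(E))$ is even and at most $4$. Also $\Delta$ has a cube root in a field of degree $8$, so $j(E)=c_4^3/\Delta$ is a rational cube. Thus $v_2(j(E))$ is a multiple of $6$, and hence at most $0$. By Lemma \ref{model} some twist is semistable at $2$, a contradiction.
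\end{proof}

We can now collect all the restrictions on $G$ and $H$.

\begin{theorem}\label{teo}
The following hold.
\begin{enumerate}
\item\label{t1} $|G|\equiv|H|\pmod2$.
\item\label{t2} $H$ has no point of order $11$, $14$ or $18$.
\item\label{t3} $H$ has no point of order $17$.
\item\label{t4} $H$ has no point of order $21$.
\item\label{t5} $\cC_3\times\cC_9\not\subseteq H$, and $(G,H)\neq(\cC_3,\cC_9)$.
\item\label{t6} If $H$ has a point of order $15$, then \eqref{j15} holds.
\item\label{t7} If $4$ divides $|G|$, then $\cC_5\not\subseteq H$ and $\cC_3\times\cC_3\not\subseteq H$. If $8$ divides $|G|$, then $\cC_3\not\subseteq H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{t1}) A cubic that is irreducible over $\Q$ has no root in $K$.

\smallskip
(\ref{t2}) Twisting does not change $E[2]$. By (\ref{t1}) and Lemma \ref{orbit}(b), a twist would have a rational point of order $11$, $14$ or $18$. The list $\Phi(1)$ forbids this.

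\smallskip
(\ref{t3}) By Lemma \ref{orbit}(a), $E$ would have a $17$-isogeny whose character $\lambda$ satisfies $\lambda^4=1$. This property survives twisting. Both $j$-invariants in Theorem \ref{isog} for $n=17$ are $3$-adic units, so by Lemma \ref{model} we may assume good reduction at $3$. The value $u$ of $\lambda$ on a Frobenius at $3$ is $\pm1$ or $\pm4$. The trace of Frobenius then satisfies
\[
a_3\equiv u+3u^{-1}\equiv\pm4\ \text{ or }\ \pm8\pmod{17},
\]
contrary to Hasse's bound $|a_3|\le3$.

\smallskip
(\ref{t4}) By Proposition \ref{key}, $E$ would have a $3$-isogeny. By Lemma \ref{orbit}(b), a twist would then have a $3$-isogeny and a rational point of order $7$. The points in the kernel of a $3$-isogeny lie in a quadratic field, but no group in $\Phi(2)$ contains $\cC_{21}$.

\smallskip
(\ref{t5}) Suppose that $\cC_3\times\cC_9\subseteq H$. By Lemma \ref{orbit}(b) we may assume that $\cC_9\subseteq G$. By Lemma \ref{orbit}(d), $E[3]$ is a sum of two characters. One is trivial, so the other is cyclotomic. Then $\cC_3\times\cC_9\subseteq E(\Q(\sqrt{-3}))$, which $\Phi(2)$ forbids. If $H\simeq\cC_9$, then $\Gal_\Q$ acts on $H$ through $\pm1$ by Lemma \ref{orbit}(b), so $G$ is $H$ or trivial.

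\smallskip
(\ref{t6}) Lemma \ref{orbit}(a) gives a $5$-isogeny and Proposition \ref{key} gives a $3$-isogeny. Apply Theorem \ref{isog} with $n=15$.

\smallskip
(\ref{t7}) In the three cases, $E$ would have a $5$-isogeny (Lemma \ref{orbit}(a)), two independent $3$-isogenies (Lemma \ref{orbit}(d)), or a $3$-isogeny (Proposition \ref{key}). Write the $2$-primary part of $G$ as a direct sum of two cyclic groups, possibly trivial, and add at most one of these kernels to each summand. Lemma \ref{sum} gives an $n$-isogeny with $n$ divisible by $20$, $36$ or $24$, respectively. This contradicts Theorem \ref{isog}.
\end{proof}

We turn to existence. Matrices $g=\mat abcd\in\GL_2(\Zh)$ act on column vectors $(x,y)\in(\Q/\Z)^2$, and $\Fix(B)$ denotes the group of vectors fixed by a subgroup $B$. For $m\mid n$, put
\[
V(m,n)=\tfrac1n\Z/\Z\times\tfrac1m\Z/\Z\simeq\cC_m\times\cC_n,
\]
and let $U(m,n)$ be its pointwise stabilizer. As $U(m,n)$ contains $\mat1m01$ and $\mat10n1$, its fixed group is exactly $V(m,n)$. Call an open subgroup $B\subseteq\GL_2(\Zh)$ \emph{good} if
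\begin{itemize}
\item[(i)] the congruence subgroup $\pm B\cap\SL_2(\Z)$ has genus $0$, and
\item[(ii)] there is a primitive $v\in\Z^2$ such that, for each $\delta\in\Zh^\times$, some $g\in\pm B$ has $\det g=\delta$ and $gv=\delta v$.
\end{itemize}
This property depends only on $\pm B$ and passes to larger groups. Condition (ii) holds with $v=(0,1)$ whenever $B$ contains all the matrices $\diag(1,\delta)$.

\begin{proposition}\label{hilbert}
If a good group $B$ contains $U(m,n)$ with index dividing $4$, then the pair $(G,H)\simeq(\Fix(B),\ \cC_m\times\cC_n)$ occurs infinitely often.
\end{proposition}

\begin{proof}
By Merel's theorem, some multiple $N$ of $n$ kills every group in $\Phi(4)$. The group $B$ is the full preimage of its image $B_N$ modulo $N$. Since its determinant is surjective, the modular curve $X$ of $\pm B$ is geometrically irreducible over $\Q$, and it has genus $0$ by (i); see \cite[\S2]{SZ}. By the theory of the Tate curve, one cusp of full level $N$ has decomposition group $\{g:gv=(\det g)v\}$, up to sign, and its inertia group is the subgroup of determinant $1$. By (ii), the cusp of $X$ below it is rational. Hence $\Q(X)=\Q(t)$.

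Take an elliptic curve over $\Q(t)$ whose invariant is the function $j$ on $X$. The $x$-coordinates of its $N$-torsion generate the field of modular functions of level $N$, with Galois group $\pm B_N/\{\pm1\}$ over $\Q(t)$. Hilbert's irreducibility theorem gives curves $E/\Q$, with infinitely many $j$-invariants, whose Galois image $W$ modulo $N$ satisfies $\pm W=\pm B_N$. If $-1\notin B_N$, twist by the character $\Gal_\Q\to\pm B_N/B_N$. If $-1\in B_N$, twist by a quadratic field not contained in $\Q(E[N])$. In both cases the image becomes exactly $B_N$.

Let $K_0\subseteq\Q(E[N])$ be the field fixed by $U(m,n)$. Its degree divides $4$. Adjoining square roots if necessary, choose a quartic field $K$ with $K\cap\Q(E[N])=K_0$. Then $E(K)_{\tors}=E(K_0)[N]\simeq V(m,n)$ and $E(\Q)_{\tors}\simeq\Fix(B)$.
\end{proof}

Nearly all the groups we need belong to one family. For $r\mid st$, define the group
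\[
B(r,s,t)=\{g : a\equiv1\ (\mathrm{mod}\ r),\ \ b\equiv0\ (\mathrm{mod}\ s),\ \ c\equiv0\ (\mathrm{mod}\ t)\}.
\]

\begin{lemma}\label{groups}
The group $B(r,s,t)$ is good if $st\le10$, if $st=12$, or if $(r,st)$ is one of $(4,16)$, $(6,18)$, $(8,16)$, $(5,25)$. If $s\mid m\mid n$, and $r,t$ are divisors of $n$ having the same prime factors as $n$, then
\[
[B(r,s,t):U(m,n)]=\frac nr\cdot\frac nt\cdot\frac ms\cdot\varphi(m),\qquad
\Fix(B(r,s,t))=V(\gcd(2,s),\gcd(r,t)).
\]
\end{lemma}

\begin{proof}
The group contains every $\diag(1,\delta)$. Its intersection with $\SL_2(\Z)$ is conjugate under $\diag(1,s)$ to $\Gamma_0(st)\cap\Gamma_1(r)$. In the listed cases the curve is a quotient of $X_1(st)$ with $st\le10$ or $st=12$, or it is $X_0(16)$, $X_0(18)$, $X_1(2,8)$ or $X(5)$. All these have genus $0$.

A coset of $U(m,n)$ is determined by $a,c$ modulo $n$ and $b,d$ modulo $m$. The four factors in the index count the choices for these entries. The stated vectors are clearly fixed, and the elements $\diag(1,-1)$, $\mat1s01$, $\mat10t1$ and $\diag(a,1)$ have no other common fixed vector.
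\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

The assertions about $J_\Q(4)$ and $J_\Q(4,G)$ follow from their definitions and the finiteness of $\Phi(4)$.

\begin{proof}[Proof of Theorem \ref{main1}]
The groups of $\Phi^\infty(4)$ missing from the stated list are
\[
\cC_{11},\ \cC_{14},\ \cC_{17},\ \cC_{18},\ \cC_{21},\ \cC_{22},\ \cC_2\times\cC_{14},\ \cC_2\times\cC_{18},\ \cC_3\times\cC_9.
\]
Parts (\ref{t2})--(\ref{t5}) of Theorem \ref{teo} exclude them. The group $\cC_{15}$ occurs by Example \ref{ex15}, and only for the four invariants \eqref{j15} by part (\ref{t6}).

Every other group in the list occurs infinitely often by Proposition \ref{hilbert}. Apart from $\cC_{13}$, Lemma \ref{groups} supplies a good group as follows.
\[
\begin{array}{|l|c|c|}
\hline
H=\cC_m\times\cC_n & B & [B:U(m,n)]\\
\hline
H\in\Phi(1),\ \cC_3\times\cC_3,\ \cC_3\times\cC_6,\ \cC_4\times\cC_4,\ \cC_5\times\cC_5 & B(n,m,n) & \varphi(m)\\
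\cC_{16},\ \cC_{20},\ \cC_{24},\ \cC_2\times\cC_{12},\ \cC_2\times\cC_{16} & B(n/2,m,n/2) & 4\\
\cC_2\times\cC_{10},\ \cC_4\times\cC_8,\ \cC_6\times\cC_6 & B(n,m/2,n) & 2\varphi(m)\\
\hline
\end{array}
\]
For $\cC_{13}$, take $B=\{g: a^4\equiv1,\ c\equiv0\pmod{13}\}$. It contains $U(1,13)$ with index $4$, and it contains every $\diag(1,\delta)$. Its curve is a cyclic triple cover of $X_0(13)\simeq\mathbb{P}^1$, branched only at the two elliptic points of order $3$, so it has genus $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The conditions are necessary by parts (\ref{t1}), (\ref{t5}) and (\ref{t7}) of Theorem \ref{teo}. Conversely, the pairs with $H=\cC_{15}$ are realized in Example \ref{ex15}, and $H=\cC_{13}$ allows only $G=\cC_1$. For the other $H=\cC_m\times\cC_n$ we apply Proposition \ref{hilbert}, changing $\Fix(B)$ in one of two ways.

\smallskip
\emph{Adjoining a scalar.} The group $B=B(n,s,n)$ is good and contains $U(m,n)$ with index at most $2$ in these cases:
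\begin{itemize}
\item $H\in\Phi(1)$ and $s\mid m$;
\item $H=\cC_2\times\cC_{10}$ or $\cC_2\times\cC_{12}$, and $s=1$;
\item $H=\cC_3\times\cC_3$, $\cC_3\times\cC_6$ or $\cC_4\times\cC_4$, and $s=m$.
\end{itemize}
Let $u\in\Zh^\times$ satisfy $u^2\equiv1\pmod n$. Then $B\cup uB$ is a good group containing $U(m,n)$ with index dividing $4$, and its fixed group is $V(\gcd(2,s),\gcd(u-1,n))$. Take $u=\pm1$, together with $u\equiv5$ for $n=8,12$ and $u\equiv7$ for $n=12$. This gives every permitted $G$ for these $H$, except the noncyclic $G$ for $\cC_2\times\cC_{12}$ and the cyclic $G$ for $\cC_4\times\cC_4$.

\smallskip
\emph{Twisting.} Let $B$ be good with $[B:U(m,n)]=4$, and let $\chi\colon B\to\{\pm1\}$ be a nontrivial character that is trivial on $U(m,n)$. Then $B^\chi=\{\chi(g)g:g\in B\}$ is good and contains $U(m,n)$ with index dividing $4$. All $g$ with $\chi(g)=-1$ induce the same map $\iota$ on $\Fix(\ker\chi)$, and $\Fix(B^\chi)$ consists of the vectors negated by $\iota$.

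Table \ref{pairs} gives $B$ and $\chi$ for all the remaining pairs. Each $B$ is good of index $4$, with the stated fixed group, by Lemma \ref{groups} or by Examples \ref{exstar} and \ref{exprime}. The kernels in $B'(n)$ are treated in Example \ref{exprime}. The kernel in $B(5,5,5)$ is $\{\diag(1,\pm1)\}$ modulo $5$. Every other kernel is a group $B(r,s,t)$, so Lemma \ref{groups} gives its fixed group. In each row, $\iota$ is a scalar $u$ or the map $\theta(x,y)=(x+y,y)$. A scalar $u$ negates the vectors killed by $u+1$. On $V(2,k)$ the map $\theta$ negates the vectors with $y=2x$, which form $\cC_4$ if $k=8$ and $\cC_2$ if $k=6$. This gives the last column and completes the proof.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{|c|c|c||c|c|c|c|}
\hline
H & B & G=\Fix(B) & \chi & \Fix(\ker\chi) & \iota & G=\Fix(B^\chi)\\
\hline
(16) & B(8,1,8) & (8) & (-1)^{c/8} & (8) & 1 & (2)\\
 & B(4,1,16) & (4) & & & & \\
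\hline
(20) & B(10,1,10) & (10) & (-1)^{c/10} & (10) & 1 & (2)\\
\hline
(24) & B(12,1,12) & (12) & (-1)^{c/12} & (12) & 1 & (2)\\
 & B^*(1,12) & (6) & (-1)^{c/12} & (12) & 7 & (4)\\
\hline
(2,12) & B(6,2,6) & (2,6) & (-1)^{c/6} & (2,6) & 1 & (2,2)\\
\hline
(2,16) & B(8,2,8) & (2,8) & (-1)^{c/8} & (2,8) & 1 & (2,2)\\
 & B^*(2,8) & (2,4) & & & & \\
 & B(8,1,16) & (8) & (-1)^{b} & (2,8) & \theta & (4)\\
 & B(8,1,16) & (8) & (-1)^{(a-1)/8} & (16) & 9 & (2)\\
\hline
(4,4) & B'(4) & (4) & \varepsilon & (4) & 1 & (2)\\
\hline
(4,8) & B(8,2,8) & (2,8) & (-1)^{b/2} & (2,8) & 1 & (2,2)\\
 & B(8,4,4) & (2,4) & & & & \\
 & B'(8) & (8) & (-1)^{b} & (2,8) & \theta & (4)\\
 & B'(8) & (8) & \varepsilon & (8) & 1 & (2)\\
\hline
(5,5) & B(5,5,5) & (5) & \left(\frac d5\right) & (5) & 1 & (1)\\
\hline
(6,6) & B(6,3,6) & (6) & (-1)^{b} & (2,6) & \theta & (2)\\
\hline
\end{array}
\]
\caption{The remaining pairs $(G,H)$. Here $(n)$ stands for $\cC_n$ and $(m,n)$ for $\cC_m\times\cC_n$.}\label{pairs}
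\end{table}

\section{Examples}

We finish with the curve and the two kinds of groups used above. Theorem \ref{main1} needs only the first example.

\begin{example}\label{ex15}
Consider the curve \texttt{50b1}, which also appears in \cite{Najman}:
\[
E\colon y^2+xy+y=x^3+x^2-3x+1.
\]
The point $P=(1,0)$ has order $5$, since $2P=(-1,2)$ and $4P=(1,-2)=-P$. The $3$-division polynomial $3x^4+5x^3-15x^2+15x$ vanishes at $x=0$, where $y^2+y=1$. So there is a point of order $3$ over $F=\Q(\sqrt5)$, negated by conjugation. As $\cC_{15}$ is maximal in $\Phi(2)$, we have $E(F)_{\tors}\simeq\cC_{15}$. As in Proposition \ref{hilbert}, choose a quartic field $K=F(\sqrt D)$, with $D\in\Q$, over which the torsion does not grow further. The twists of $E$ by $1$, $5$ and $D$ all have torsion $\cC_{15}$ over $K$. Over $\Q$ they have torsion $\cC_5$, $\cC_3$ and $\cC_1$, respectively.
\end{example}

\begin{example}\label{exstar}
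For $(s,t)=(1,12)$ or $(2,8)$, let
\[
B^*(s,t)=\{g : a\equiv1+c/2\ (\mathrm{mod}\ t),\ \ b\equiv0\ (\mathrm{mod}\ s),\ \ c\equiv0\ (\mathrm{mod}\ t)\}.
\]
This is a group, because $a$ and $1+c/2$ are both multiplicative modulo $t$ when $t\mid c$. It contains $B(t,s,2t)$ with index $2$, hence $U(s,2t)$ with index $4$. The elements outside $B(t,s,2t)$ act on $V(s,t)$ as the scalar $1+t/2$. So the fixed group is $\cC_6$ in the first case and $\cC_2\times\cC_4$ in the second. The identity
\[
\begin{pmatrix}1&1/2\\0&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&-1/2\\0&1\end{pmatrix}
=\begin{pmatrix}a+c/2&b+(d-a)/2-c/4\\c&d-c/2\end{pmatrix}
\]
shows that $B^*(s,t)\cap\SL_2(\Z)$ contains a conjugate of the genus $0$ group $B(t,s,t)\cap\SL_2(\Z)$. Since $B^*(s,t)$ also contains every $\diag(1,\delta)$, it is good.
\end{example}

\begin{example}\label{exprime}
For $n=4$ or $8$, let $B'(n)$ be the subgroup of $B(n,1,n)$ on which the characters $(-1)^b$ and $(-1)^{(d-1)/2}$ agree. It has the same intersection with $\SL_2(\Z)$ as $B(n,2,n)$. It satisfies (ii) with $v=(1,2)$ and $g=\mat1{(\delta-1)/2}0\delta$. Hence it is good.

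It acts on $V(4,n)$, with kernel $U(4,n)$, through the Klein four-group generated by $g_1=\mat110{-1}$ and $g_2=\mat1201$. The vectors of $V(4,n)$ fixed by $g_1$ form $V(1,n)$, and those fixed by $g_2$ form $V(2,n)$. In particular $\Fix(B'(n))\simeq\cC_n$. On this four-group, $(-1)^b$ has kernel $\langle g_2\rangle$, and we define $\varepsilon$ to be the character with kernel $\langle g_1\rangle$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Chou} M. Chou, \emph{Torsion of rational elliptic curves over quartic Galois number fields}, J. Number Theory \textbf{160} (2016), 603--628.

\bibitem{DN} M. Derickx and F. Najman, \emph{Classification of torsion of elliptic curves over quartic fields}, arXiv:2412.16016.

\bibitem{GL} E. Gonz\'alez--Jim\'enez and \'A. Lozano-Robledo, \emph{On the torsion of rational elliptic curves over quartic fields}, Math. Comp. \textbf{87} (2018); arXiv:1606.00645.

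\bibitem{GN} E. Gonz\'alez--Jim\'enez and F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}, Math. Comp. \textbf{89} (2020), 1457--1485.

\bibitem{Hamada} L. Hamada, \emph{Torsion of elliptic curves over quartic number fields with rational $j$-invariant}, arXiv:2501.00400.

\bibitem{JKP} D. Jeon, C. H. Kim and E. Park, \emph{On the torsion of elliptic curves over quartic number fields}, J. London Math. Soc. (2) \textbf{74} (2006), 1--12.

\bibitem{Kamienny} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{KM} M. A. Kenku and F. Momose, \emph{Torsion points on elliptic curves defined over quadratic fields}, Nagoya Math. J. \textbf{109} (1988), 125--149.

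\bibitem{Knapp} A. W. Knapp, \emph{Elliptic curves}, Princeton University Press, 1992.

\bibitem{Lozano} \'A. Lozano-Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}, Math. Ann. \textbf{357} (2013), 279--305.

\bibitem{Mazur77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{Mazur78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem{Najman} F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}, Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

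\bibitem{Silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{SZ} A. V. Sutherland and D. Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017), 1199--1229.

\end{thebibliography}

\end{document}
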